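\documentclass[11pt]{article}
\usepackage[margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sstab}{\mathbb S}
\newcommand{\Gstab}{\mathbb G}
\newcommand{\FF}{\mathbf F}
\newcommand{\Zp}{\mathbf Z_p}
\newcommand{\sep}{\mathrm{sep}}

\title{Invariant Primes in Lubin--Tate Space\\by Induction on the Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the action of the Morava stabilizer group on the Lubin--Tate ring
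\[
R_n=W(\FF_{p^n})[[u_1,\ldots,u_{n-1}]].
\]
We give an elementary proof, for all $n$ and $p$, of the recent theorem that the height ideals are the only primes preserved by an open subgroup. By a result of Barthel--Heard--Naumann, this theorem implies the Hovey--Strickland conjecture on dualizable $K(n)$-local spectra.

An invariant locus of positive dimension contains an invariant curve. Comparing the motion of two torsion points shows that this curve is the stratum of height $n-1$. At the generic point of that stratum the locus descends to the Lubin--Tate space of height $n-1$, where induction applies. The argument treats both characteristics together. It uses classical facts about formal group laws, Weierstrass preparation, and commutative algebra.
\end{abstract}

\tableofcontents

\section{Statement and outline of the proof}

Let $p$ be a prime and $n\geq1$. Denote by $H_n$ the Honda formal group law, with $[p](X)=X^{p^n}$, regarded over $\FF_{p^n}$. Its deformation ring and the special fiber of that ring are
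\[
R_n=W(\FF_{p^n})[[u_1,\ldots,u_{n-1}]],\qquad A_n=R_n/(p).
\]
They carry actions of the profinite groups
\[
\Sstab_n=\End(H_n)^\times\subset\Gstab_n=\Sstab_n\rtimes\Gal(\FF_{p^n}/\FF_p).
\]
With $u_0=p$, the height ideals are
\[
I_j=(u_0,\ldots,u_{j-1})\subset R_n\quad(0\leq j\leq n),
\qquad
J_j=(u_1,\ldots,u_j)\subset A_n\quad(0\leq j\leq n-1).
\]
In particular $I_0$ and $J_0$ are zero.

\begin{theorem}[Main theorem]\label{thm:main}
Let $p$ and $n\geq1$ be arbitrary, and let $U$ be an open subgroup of $\Sstab_n$.
\begin{enumerate}
\item A prime of $A_n$ is $U$-stable if and only if it is one of $J_0,\ldots,J_{n-1}$.
\item A proper radical ideal of $R_n$ is $U$-stable if and only if it is one of $I_0,\ldots,I_n$. In particular, zero is the only $U$-stable prime that does not contain $p$.
\item For $0\leq j\leq n$ choose a finite $p$-local spectrum $V_j$ of type $j$. Each thick tensor ideal of dualizable $K(n)$-local spectra occurs in the list
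\[
\cD_j=\langle L_{K(n)}V_j\rangle_\otimes\quad(0\leq j\leq n),\qquad\cD_{n+1}=0.
\]
The points of the Balmer spectrum are $\cD_1,\ldots,\cD_{n+1}$, and the closure of $\cD_j$ is $\{\cD_i:i\geq j\}$.
\end{enumerate}
\end{theorem}

These statements answer questions of Chai \cite{Chai} and Hovey--Strickland \cite{HS}. They were proved in 2026 by Ma \cite{Ma} and by OpenAI \cite{OpenAI}. Ma also reports an independent proof by Ningyi Li, which I have not seen and so cannot compare with this one. Both \cite{Ma} and \cite{OpenAI} prove a density theorem for orbits in an arbitrary height stratum. They combine vector bundles on the Fargues--Fontaine curve, a rigidity theorem for formal subgroups, and a comparison of jets of every order. Characteristic zero is then treated with the Gross--Hopkins period map. The induction below needs none of these four ingredients, because it requires only the leading term of the action on a single curve.

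Several ideas are borrowed. From \cite{Ma,OpenAI} come the integral series comparing a deformation with a Honda law of lower height $s$, and the observation that this series converts the effect of $1+p^m\alpha$ into a $p^{sm}$th power. Lemma \ref{lem:lift} is Drinfeld's lifting argument \cite[\S1.1]{Katz}. Lemma \ref{lem:gross} is a theorem of Gross \cite{Gross}, included with its short proof. The ring that links heights $n$ and $n-1$ in Section \ref{sec:descent} is a version of the one studied by Torii \cite{Torii}. As in the earlier proofs, (3) is deduced from (2) by the published theorem of Barthel--Heard--Naumann \cite{BHN}.

The proof has four steps.

\begin{enumerate}[label=(\arabic*)]
\item \emph{Reduction to an invariant curve.}
Intersecting with height strata shows that every nonmaximal invariant prime lies in an invariant prime of dimension one. Such a curve has characteristic $p$. Let $s$ be its generic height.

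\item \emph{The comparison series.}
Over the curve, an isomorphism $\phi$ from the deformation to $H_s$ has integral coefficients, and its zeros are torsion points. The equation $\phi([p](X))=\phi(X)^{p^s}$ controls the distribution of these zeros.

\item \emph{Classification of invariant curves.}
Any two torsion points are power series in one variable. To leading order, the displacement of one is therefore a constant times a Frobenius power of the displacement of the other. Applied to $1+p^m\alpha$ with $\alpha(X)=\zeta X$, $X^p$ and $X^{p^2}$, this forces $s=n-1$.

\item \emph{Descent to height $n-1$.}
Every nonmaximal invariant prime now lies in $I_{n-1}$. The completed strict henselization at $I_{n-1}$ is flat over the Lubin--Tate ring of height $n-1$. Invariance under $U$ makes the prime descend to that ring, and Galois invariance makes the descended ideal $\Sstab_{n-1}$-stable.
\end{enumerate}

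\subsection*{Statement on AI Use}

This proof was found and written by an AI system. It has not been refereed or formally verified.

\section{Height strata and reduction to an invariant curve}

\subsection{Classical input}

Put $k=\overline{\FF}_p$. Until the proof of Theorem \ref{thm:main} we work in
\[
R=W(k)[[u_1,\ldots,u_{n-1}]],
\]
and $I_j$ denotes the height ideal of this ring. Let $F$ be the universal deformation of $H_n$ over $R$. We keep the letter $F$ after an evident base change, and write $fF$ for the result of applying a ring map $f$ to the coefficients. Three classical facts will be used.

\begin{enumerate}[label=(F\arabic*)]
\item Over a separably closed field of characteristic $p$, every formal group law of finite height $s$ is isomorphic to $H_s$. The ring $\Lambda_s=\End(H_s)$ is the same over all fields containing $\FF_{p^s}$. It is the maximal order in a central division algebra of dimension $s^2$ over $\mathbf Q_p$. It has uniformizer $\Pi(X)=X^p$ and residue field $\FF_{p^s}$, and it contains the series $\zeta X$ for $\zeta\in\FF_{p^s}$. See \cite[\S A2.2]{Ravenel}.

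\item Modulo $I_j$, the series $[p]_F(X)$ is a series in $X^{p^j}$ beginning with $u_jX^{p^j}$, where $u_n=1$. This is the usual choice of parameters. Thus $I_j$ is generated by the coefficients of the $p$-series in degrees below $p^j$. Over any ring, the ideal defined in this way depends only on the isomorphism class of the law.

\item Let $A$ be a complete Noetherian local $W(k)$-algebra whose residue field $\kappa$ has characteristic $p$. Let $G$ be a formal group law over $A$, and $\eta:G_\kappa\to H_n$ an isomorphism over $\kappa$. There is exactly one pair consisting of a local $W(k)$-algebra map $f:R\to A$ and an isomorphism $G\to fF$ lifting $\eta$. This is the theorem of Lubin and Tate \cite[Theorem 3.1]{LT}; the field $\kappa$ need not be perfect.
\end{enumerate}

For $g\in\Sstab_n$, apply (F3) with $G=F$ and $\eta=g$. We obtain an automorphism $\sigma_g$ of $R$ and an isomorphism
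\[
\theta_g:F\longrightarrow\sigma_gF
\]
lifting $g$. This is the stabilizer action, up to the convention $g\leftrightarrow g^{-1}$. By (F2) it preserves each $I_j$.

Call an ideal \emph{invariant} if some open subgroup of $\Sstab_n$ preserves it. A subgroup of finite index contains all $N$th powers for some $N\geq1$. It therefore contains $\exp(Np^2\Lambda_n)=1+Np^2\Lambda_n$ and is open. So an ideal is invariant exactly when its orbit is finite. In particular, sums of two invariant ideals and minimal primes over an invariant ideal are invariant.

\subsection{Cutting down to a curve}

\begin{lemma}[Infinite image]\label{lem:infinite}
Let $n\geq2$, and let $P\neq I_n$ be a prime of $R$ preserved by an open subgroup $U$. Then $U$ induces infinitely many automorphisms of $R/P$.
\end{lemma}

\begin{proof}
Otherwise some $1+p^m\Lambda_n$ acts trivially on $R/P$. For $g$ in this group, $\theta_g$ is an automorphism of $F$ over $R/P$ that lifts $g$. The image of the reduction map $\End(F_{R/P})\to\Lambda_n$ then contains $p^m\Lambda_n$. Hence $\End(F_{R/P})$ is noncommutative and has $\Zp$-rank at least $n^2$.

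If $R/P$ has characteristic zero, taking the linear coefficient embeds this ring in the commutative ring $R/P$. If $R/P$ has characteristic $p$, then $F$ has some height $s<n$ over its fraction field, and the ring embeds in $\Lambda_s$, which has rank $s^2$. Both are impossible.
\end{proof}

\begin{lemma}[Reduction to a curve]\label{lem:reduction}
Let $n\geq2$. Every invariant prime $P\neq I_n$ lies in an invariant prime $P_1$ with $\dim R/P_1=1$ and $p\in P_1$.
\end{lemma}

\begin{proof}
Take $P_1$ maximal among the invariant primes that contain $P$ and differ from $I_n$. There is an $s$ with $0\leq s<n$, $I_s\subset P_1$ and $u_s\notin P_1$. The ideal
\[
P_1+(u_s)=P_1+I_{s+1}
\]
is invariant, and so are its minimal primes. By maximality, its only minimal prime is $I_n$. The principal ideal theorem gives $\dim R/P_1=1$.

If $p\notin P_1$, the domain $R/P_1$ is a finite extension of $W(k)$. It then has only finitely many $W(k)$-automorphisms, contrary to Lemma \ref{lem:infinite}.
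\end{proof}

\section{The comparison series and its zeros}\label{sec:series}

Fix a local $W(k)$-algebra map $R\to B=k[[t]]$ that kills $I_s$ but not $u_s$, where $1\leq s<n$. Put
\[
K=k((t)),\qquad r=n-s,\qquad q=p^s,\qquad Q=p^n.
\]
Let $\Omega$ be the completion of $\overline K$, with valuation $v$ normalized by $v(t)=1$. Write $\cO$ for its valuation ring and $\m$ for the maximal ideal. The value group is $\mathbf Q$ and the residue field is $k$. A bar over an element of $\cO$ denotes its residue, and a dot over a power series denotes its derivative.

\subsection{Integrality and monodromy}

Over $B$ we have $[p](X)=h(X^q)$, where $h(X)=u_sX+\cdots$ and $h(X)\equiv X^{p^r}\pmod t$. By (F1), choose an isomorphism
\[
\phi=\sum_{j\geq1}\phi_jX^j:F\longrightarrow H_s
\]
over $K^{\sep}$. It satisfies
\begin{equation}\label{eq:functional}
\phi([p](X))=\phi(X)^q,
\qquad\text{equivalently}\qquad
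\phi(h(X))=\sum_j\phi_j^qX^j.
\end{equation}
Comparing coefficients of $X^j$ gives
\[
\phi_j^q-u_s^j\phi_j\in B\phi_1+\cdots+B\phi_{j-1}.
\]
By induction, every $\phi_j$ lies in $\m$: if $v(\phi_j)\leq0$, the left side would have valuation $qv(\phi_j)\leq0$. Equation \eqref{eq:functional} now also gives
\begin{equation}\label{eq:coefficients}
\phi_1^{q-1}=u_s,\qquad v\bigl(\phi_{p^rj}^q-\phi_j\bigr)>1.
\end{equation}

\begin{lemma}[Gross]\label{lem:gross}
Suppose that $B=R/I_{n-1}$ and $t=u_{n-1}$. Then $\Gal(K^{\sep}/K)$ acts transitively on the isomorphisms $F\to H_{n-1}$ over $K^{\sep}$.
\end{lemma}

\begin{proof}
Here $r=1$, so \eqref{eq:coefficients} gives $v(\phi_{p^i})=1/((q-1)q^i)$ by induction on $i$. The separable element $\phi_{p^i}$ therefore has at least $(q-1)q^i$ conjugates.

Every isomorphism has the form $\chi\circ\phi$ with $\chi\in\Lambda_s^\times$. Its truncation modulo $X^{p^{i+1}}$ depends only on the image of $\chi$ in $(\Lambda_s/\Pi^{i+1})^\times$, a group of order $(q-1)q^i$. So, for each $i$, all these truncations are conjugate to that of $\phi$. Compactness of the Galois group finishes the proof.
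\end{proof}

\subsection{Counting zeros}

Return to general $B$. Since $\phi$ has integral coefficients, it defines a homomorphism $(\m,+_F)\to(\m,+_{H_s})$. Let $T$ be its kernel. For rational $\rho>0$, the conditions $v\geq\rho$ and $v>\rho$ define subgroups $T_{\geq\rho}$ and $T_{>\rho}$ of $T$. On $\cO[[X]]$ consider the Gauss valuation
\[
v_\rho\Bigl(\sum_j f_jX^j\Bigr)=\min_j\bigl(v(f_j)+j\rho\bigr),
\qquad\text{and put}\quad\psi(\rho)=v_\rho(\phi).
\]
The function $\psi$ is positive and strictly increasing.

\begin{lemma}[Zeros of $\phi$]\label{lem:zeros}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every element of $T$ is a $p$-power torsion point of $F$, is algebraic over $K$, and is a simple zero of $\phi$.
\item Let $0\neq y\in\m$ and $\rho=v(y)$. Then $T_{\geq\rho}$ is a finite $p$-group. There is an element $b_y$ of valuation $\psi(\rho)$ such that $\phi(yX)/b_y$ has integral coefficients and
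\[
\phi(yX)/b_y\equiv\ell_y(X)^{|T_{>\rho}|}\pmod\m.
\]
Here $\ell_y\in k[X]$ is monic of degree $[T_{\geq\rho}:T_{>\rho}]$. Its roots are simple, and are the residues $\overline{\tau/y}$ for $\tau\in T_{\geq\rho}$.
\item If $0<\rho\leq1/Q$, then
\[
\psi(Q\rho)=q\,\psi(\rho),\qquad[T_{\geq\rho}:T_{\geq Q\rho}]=p^r.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $y\in T$, the points $[p^N](y)$ are zeros of $\phi$ tending to $0$. Since $\phi_1\neq0$, they vanish for large $N$. By Weierstrass preparation over $B$, the zeros of $[p^N]$ in $\m$ are the roots of a polynomial over $B$. Finally, differentiating $\phi(y+_FX)=\phi(X)$ at $X=0$ shows that $\dot\phi(y)\neq0$.

(ii) The coefficients of $\phi(yX)$ tend to zero. Weierstrass preparation on the closed unit disc, together with (i), shows that $T_{\geq\rho}$ is finite and that
\[
\phi(yX)=b_y\,(1+e(X))\prod_{\tau\in T_{\geq\rho}}(X-\tau/y),
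\]
where $e$ has coefficients in $\m$ and $v(b_y)=\psi(\rho)$. Since $F(X,Y)$ is $X+Y$ plus terms of higher degree, $\tau\mapsto\overline{\tau/y}$ is a homomorphism $T_{\geq\rho}\to(k,+)$ with kernel $T_{>\rho}$. Reducing the product modulo $\m$ gives the formula.

(iii) By (ii), $|T_{\geq\rho}|$ is the largest degree in which the minimum defining $v_\rho(\phi)$ is attained. Since $[p](X)\equiv X^Q\pmod t$, we have
\[
v_\rho\bigl([p](X)-X^Q\bigr)\geq1+\rho\geq Q\rho+\rho.
\]
Hence $v_\rho\bigl([p](X)^j-X^{Qj}\bigr)\geq jQ\rho+\rho$ for all $j\geq1$, and \eqref{eq:functional} gives
\[
v_\rho\bigl(\phi(X)^q-\phi(X^Q)\bigr)\geq\psi(Q\rho)+\rho>v_\rho\bigl(\phi(X^Q)\bigr).
\]
Thus $\phi(X)^q$ and $\phi(X^Q)$ have the same Gauss valuation, attained in the same degrees. It follows that $q\psi(\rho)=\psi(Q\rho)$ and $q\,|T_{\geq\rho}|=Q\,|T_{\geq Q\rho}|$.
\end{proof}

\section{Classification of invariant curves}

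In this section $P$ is a prime of $R$ with $p\in P$ and $\dim R/P=1$, preserved by an open subgroup $U$. The normalization of $R/P$ is a complete discrete valuation ring $B=k[[t]]$, and we use the notation of Section \ref{sec:series} for it. For $g\in U$, the map $\sigma_g$ induces a $k$-automorphism of the fraction field $K$ of $R/P$. This automorphism preserves $B$, and hence $v$.

For $x,x'\in\Omega$ write $x\sim x'$ if $x\in(1+\m)x'$. This equivalence relation respects products and $p$th roots. We regard each $\alpha\in\Lambda_n$ as a power series over $k\subset B$.

\subsection{Displacement of torsion points}

\begin{lemma}[Lifting $1+p^m\alpha$]\label{lem:lift}
Let $\alpha\in\Lambda_n$ and $m\geq1$, and suppose that $g=1+p^m\alpha$ lies in $U$. Modulo $t^{q^m}B$ we have
\[
\sigma_g(w)\equiv w\quad(w\in R/P),
\qquad
\theta_g(X)\equiv X+_F[p^m](\alpha(X)).
\]
\end{lemma}

\begin{proof}
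The series $\alpha(X+_FY)$ and $\alpha(X)+_F\alpha(Y)$ agree modulo $t$. Since $[p^m]$ is a series in $X^{q^m}$, their images under $[p^m]$ agree modulo $t^{q^m}$. So $[p^m]\circ\alpha$ is an endomorphism of $F$ over $B/t^{q^m}$, and $X+_F[p^m](\alpha(X))$ is an automorphism lifting $g$. Both congruences follow from the uniqueness in (F3) over $B/t^{q^m}$.
\end{proof}

\begin{lemma}[Two torsion points move together]\label{lem:together}
Let $y,y'$ be nonzero elements of $T$. There are $a\in\mathbf Z$ and $c\in\Omega^\times$ with the following property. For each $\alpha\in\Lambda_n$ and all sufficiently large $m$, there exist $x_m,x_m'\in\cO$ such that
\begin{equation}\label{eq:together}
x_m\equiv\phi(\alpha(y)),\quad x_m'\equiv\phi(\alpha(y'))\pmod{t\cO},
\qquad
x_m'\sim c^{1/q^m}x_m^{p^a}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be a uniformizer of the finite extension $K(y,y')$, so that $K(y,y')=k((z))=K(z)$. The element $y$ is a nonconstant series in $z$. We can therefore write
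\[
y=Y(z)^{p^e},\qquad e\geq0,\quad Y\in k[[X]],\quad\dot Y\neq0.
\]
Put $\gamma=\dot\phi(y)\dot Y(z)^{p^e}$, which is nonzero. Define $e'$ and $\gamma'$ in the same way from $y'$, and set
\[
a=e'-e,\qquad c=\gamma'/\gamma^{p^a}.
\]

Now fix $\alpha$. For large $m$ the element $g=1+p^m\alpha$ lies in $U$; write $\sigma_m,\theta_m$ for $\sigma_g,\theta_g$. Define
\[
x_m=\phi(\theta_m(y))^{1/q^m},\qquad x_m'=\phi(\theta_m(y'))^{1/q^m}.
\]
By Lemma \ref{lem:lift}, equation \eqref{eq:functional} and $\phi(y)=0$,
\[
x_m^{q^m}\equiv\phi\bigl(y+_F[p^m](\alpha(y))\bigr)=\phi(\alpha(y))^{q^m}\pmod{t^{q^m}\cO}.
\]
The same holds for $y'$. Taking $q^m$th roots proves the two congruences in \eqref{eq:together}.

For the last relation we compute $\theta_m(y)$ a second time. By Lemma \ref{lem:lift}, $\sigma_m(w)\to w$ for every $w\in R/P$, and hence for every $w\in K$. If $E$ is the minimal polynomial of $z$ over $K$, then $(\sigma_mE)(z)\to0$. So the monic polynomial $\sigma_mE$ has a root $z+\epsilon_m$ with $\epsilon_m\to0$. Extend $\sigma_m$ to an automorphism of $\overline K$ sending $z$ to $z+\epsilon_m$. The extension fixes $k$, and it preserves $v$ because $K$ is complete. For large $m$, Taylor expansion gives
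\begin{equation}\label{eq:taylor}
\sigma_m(y)-y=\bigl(Y(z+\epsilon_m)-Y(z)\bigr)^{p^e}\sim\bigl(\dot Y(z)\epsilon_m\bigr)^{p^e}.
\end{equation}

Choose $N$ with $[p^N](y)=0$. Then $\theta_m(y)$ is a $p^N$-torsion point of $\sigma_mF$, so it equals $\sigma_m(y_m)$ for one of the finitely many $p^N$-torsion points $y_m$ of $F$. Both $\theta_m(y)$ and $\sigma_m(y)$ tend to $y$, by Lemma \ref{lem:lift} and \eqref{eq:taylor}. Thus
\[
v(y_m-y)=v\bigl(\theta_m(y)-\sigma_m(y)\bigr)\longrightarrow\infty.
\]
For large $m$ this forces $y_m=y$, that is, $\theta_m(y)=\sigma_m(y)$.

Since $y$ is a simple zero of $\phi$, we conclude that for large $m$
\[
x_m^{q^m}=\phi(\sigma_m(y))\sim\dot\phi(y)\bigl(\sigma_m(y)-y\bigr)\sim\gamma\,\epsilon_m^{p^e}.
\]
Likewise $(x_m')^{q^m}\sim\gamma'\epsilon_m^{p^{e'}}$, with the same $\epsilon_m$. Eliminating $\epsilon_m$ proves \eqref{eq:together}. If $\epsilon_m=0$, both sides of that relation are zero.
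\end{proof}

\subsection{The only invariant curve}

\begin{proposition}\label{prop:curve}
An invariant prime $P\subset R$ with $p\in P$ and $\dim R/P=1$ is equal to $I_{n-1}$.
\end{proposition}

\begin{proof}
It suffices to prove $r=1$, for then $I_{n-1}\subset P$ and both primes have dimension one. Suppose that $r\geq2$. Then $n\geq3$.

By Lemma \ref{lem:zeros}(iii), $T$ has elements of arbitrarily small valuation, and $\psi(\rho)\to0$ as $\rho\to0$. Fix $y\in T$ such that $\rho=v(y)$ satisfies $\rho\leq1/Q$ and $\psi(Q\rho)<1$. Let $y'$ be any element of $T_{\geq\rho}\setminus T_{\geq Q\rho}$, and put $\rho'=v(y')$. Then
\begin{equation}\label{eq:window}
0<\psi(\rho)\leq\psi(\rho')<\psi(Q\rho)=q\,\psi(\rho)<1.
\end{equation}
Let $a$ and $c$ be given by Lemma \ref{lem:together}.

\smallskip
\emph{Step 1: $a=0$ and $\rho'=\rho$.}
Put $d=|T_{>\rho}|$ and $d'=|T_{>\rho'}|$. These are powers of $p$, and $d'$ divides $d$. Apply \eqref{eq:together} to $\alpha(X)=\zeta X$ for $\zeta\in\FF_Q$. Since $b_y$ and $b_{y'}$ have valuation less than $1$, Lemma \ref{lem:zeros}(ii) gives
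\begin{equation}\label{eq:residues}
\overline{x_m/b_y}=\ell_y(\zeta)^d,\qquad\overline{x_m'/b_{y'}}=\ell_{y'}(\zeta)^{d'}.
\end{equation}
The polynomials $\ell_y$ and $\ell_{y'}$ have degree at most $[T_{\geq\rho}:T_{\geq Q\rho}]=p^r$, and both vanish at $0$. Together they have at most $2p^r-1<Q$ roots, so some $\zeta\in\FF_Q$ is a root of neither. For this $\zeta$, taking valuations in \eqref{eq:together} gives
\[
\psi(\rho')=q^{-m}v(c)+p^a\psi(\rho)\qquad\text{for all large }m.
\]
Hence $v(c)=0$ and $\psi(\rho')=p^a\psi(\rho)$. By \eqref{eq:window},
\[
0\leq a<s.
\]

The residue $\bar c$ lies in a finite field, so $c^{1/q^m}\sim c$ for infinitely many $m$. From now on we use only these $m$. The last relation in \eqref{eq:together} becomes
\begin{equation}\label{eq:clean}
x_m'\sim c\,x_m^{p^a}.
\end{equation}
Let $\beta\in k^\times$ be the $d'$th root of the residue of the unit $cb_y^{p^a}/b_{y'}$. By \eqref{eq:residues} and \eqref{eq:clean},
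\[
\ell_{y'}(\zeta)=\beta\,\ell_y(\zeta)^{p^ad/d'}\qquad\text{for every }\zeta\in\FF_Q.
\]
As polynomials in $\zeta$, the left side has degree at most $p^r<Q$ and the right side has degree
\[
p^a\,[T_{\geq\rho}:T_{>\rho'}]\leq p^{a+r}<Q.
\]
The two polynomials are therefore equal. Since $0$ is a simple root of $\ell_{y'}$, we get $p^ad/d'=1$, and so $a=0$. Then $\psi(\rho')=\psi(\rho)$, whence $\rho'=\rho$.

As $y'$ was arbitrary, we have also shown that $T_{>\rho}=T_{\geq Q\rho}$.

\smallskip
\emph{Step 2: the residue $\lambda=\overline{y'/y}$ lies in $\FF_p$.}
Let $i\in\{1,2\}$ and $w=y^{p^i}$. Since $n\geq3$, we have $\rho<v(w)<Q\rho$. By Step 1, the groups $T_{\geq v(w)}$ and $T_{>v(w)}$ both equal $T_{>\rho}$. Lemma \ref{lem:zeros}(ii) thus says that $\phi(wX)/b_w\equiv X^d\pmod\m$. Evaluating at $1$ and at $(y'/y)^{p^i}$ gives
\[
\phi\bigl(y^{p^i}\bigr)\sim b_w,\qquad\phi\bigl((y')^{p^i}\bigr)\sim\lambda^{p^id}\,b_w.
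\]
Moreover $v(b_w)<\psi(Q\rho)<1$. So for $\alpha(X)=X^{p^i}$ we have $x_m\sim b_w$ and $x_m'\sim\lambda^{p^id}b_w$. Relation \eqref{eq:clean}, with $a=0$, gives $\lambda^{p^id}=\bar c$. The constant $c$ does not depend on $\alpha$, so $\lambda^{pd}=\lambda^{p^2d}$. Since $pd$ is a power of $p$, this means $\lambda=\lambda^p$.

\smallskip
By Step 1, $\ell_y$ has $[T_{\geq\rho}:T_{\geq Q\rho}]=p^r$ distinct roots. By Step 2 they all lie in $\FF_p$. This contradicts $r\geq2$.
\end{proof}

\section{Descent to the preceding height}\label{sec:descent}

\subsection{Descent of stable ideals}

The following is the usual shortest-vector argument of Galois descent, applied to ideals.

\begin{lemma}\label{lem:descent}
Let $A\subset S$ be a flat local extension of complete Noetherian local rings, with $\m_AS=\m_S$ and residue fields $k\subset L$. Let $\Sigma$ be a set of $A$-algebra automorphisms of $S$ whose common fixed field in $L$ is $k$. Then every $\Sigma$-stable proper ideal $J\subset S$ satisfies $J=(J\cap A)S$.
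\end{lemma}

\begin{proof}
After dividing both rings by $J\cap A$, we may assume $J\cap A=0$. We must show $J=0$.

Suppose first that $J$ contains a power of $\m_S$. Then $\m_A$ is nilpotent. If $J\neq0$, it meets $\Ann_S(\m_A)$ nontrivially, and by flatness
\[
\Ann_S(\m_A)=\Ann_A(\m_A)\otimes_kL.
\]
The intersection is a $\Sigma$-stable $L$-subspace. Fix a $k$-basis of $\Ann_A(\m_A)$. Choose a nonzero vector $x$ in the intersection with as few nonzero coordinates as possible, scaled so that one coordinate is $1$. For $\tau\in\Sigma$, the vector $\tau(x)-x$ has fewer nonzero coordinates and so vanishes. The coordinates of $x$ therefore lie in $k$, and $x\in J\cap A=0$, a contradiction. This proves the lemma for ideals containing a power of $\m_S$.

In general, put $\mathfrak a_i=(J+\m_S^i)\cap A$. The first case gives $J\subset\mathfrak a_iS$. By Krull's intersection theorem, the decreasing ideals $\mathfrak a_i$ have intersection $J\cap A=0$. Chevalley's lemma says that in a complete Noetherian local ring such a sequence eventually enters each power of the maximal ideal. Hence $J\subset\m_S^N$ for all $N$, and $J=0$.
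\end{proof}

\subsection{The generic point of the last stratum}

Let $n\geq2$. Write $R'$, $F'$, $I_j'$, $\sigma'_\chi$ and $\theta'_\chi$ for the objects attached to height $n-1$. Use the notation of Section \ref{sec:series} with $B=R/I_{n-1}$ and $t=u_{n-1}$, and put $L=K^{\sep}$.

Let $S$ be the completion of the strict henselization of $R_{I_{n-1}}$ with respect to $L$; see \cite[\S18.8]{EGA}. It is a regular local ring of dimension $n-1$, faithfully flat over $R_{I_{n-1}}$, with maximal ideal $I_{n-1}S$ and residue field $L$. Applying (F3) in height $n-1$ to $\phi:F_L\to H_{n-1}$ gives
\[
\iota:R'\longrightarrow S,\qquad\Phi:F_S\xrightarrow{\ \sim\ }\iota F',
\]
with $\Phi$ lifting $\phi$. By (F2),
\begin{equation}\label{eq:heights}
I_j'S=I_jS\qquad(0\leq j\leq n-1).
\end{equation}
In particular $\m_{R'}S=\m_S$. Both rings are regular of the same dimension, so $\iota$ is faithfully flat \cite[Theorem 23.1]{Matsumura}.

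\begin{proposition}[Lowering the height]\label{prop:lower}
If $P\subset I_{n-1}$ is an invariant ideal of $R$, then $PS=P'S$ for a proper $\Sstab_{n-1}$-stable ideal $P'\subset R'$.
\end{proposition}

\begin{proof}
Let $U$ be an open subgroup preserving $P$, and put $P'=\iota^{-1}(PS)$. Consider pairs $(g,\tau)$, where $g\in U$ and $\tau$ is an automorphism of $L$ extending the action of $\sigma_g$ on $K$. By functoriality of strict henselization, such a pair determines an automorphism $\tilde\tau$ of $S$ that extends $\sigma_g$ and induces $\tau$. It preserves $PS$.

By (F1) there is a unique $\chi=\chi(g,\tau)\in\Sstab_{n-1}$ such that
\begin{equation}\label{eq:chi}
(\tau\phi)\circ\theta_g=\chi\circ\phi\qquad\text{over }L.
\end{equation}
The two isomorphisms
\[
(\tilde\tau\Phi)\circ\theta_g:F_S\longrightarrow(\tilde\tau\iota)F',
\qquad
(\iota\theta'_\chi)\circ\Phi:F_S\longrightarrow(\iota\sigma'_\chi)F'
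\]
lift the two sides of \eqref{eq:chi}. Uniqueness in (F3) gives
\begin{equation}\label{eq:equivariance}
\tilde\tau\circ\iota=\iota\circ\sigma'_\chi.
\end{equation}

For each fixed $g\in U$, every $\chi\in\Sstab_{n-1}$ arises from some $\tau$. Indeed, let $\tau_0$ be any extension of $\sigma_g$ to $L$. Applying $\tau_0^{-1}$ to the coefficients of $\chi\circ\phi\circ\theta_g^{-1}$ gives an isomorphism $F_L\to H_{n-1}$. By Lemma \ref{lem:gross} it equals $\tau_1\phi$ for some $\tau_1\in\Gal(L/K)$, and $\tau=\tau_0\tau_1$ satisfies \eqref{eq:chi}. In particular, \eqref{eq:equivariance} shows that $P'$ is $\Sstab_{n-1}$-stable.

Let $\Sigma$ consist of the $\tilde\tau$ coming from pairs with $\chi(g,\tau)=1$. By \eqref{eq:equivariance} these are $R'$-algebra automorphisms, and we have just seen that every $g\in U$ occurs in such a pair. Lemma \ref{lem:descent} will give $PS=P'S$ once we know that the fixed field of $\Sigma$ in $L$ is $k$.

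Suppose that $\Sigma$ fixes $w\in L\setminus k$. After inverting $w$ or subtracting its residue, we may assume $v(w)>0$. Each $\tau$ fixes $k$ and preserves $v$, so $\Sigma$ fixes the subfield $k((w))$ of $K(w)$ pointwise. The field $K(w)$ is a Laurent series field over $k$, hence is finite over $k((w))$. So $t$ is algebraic over $k((w))$, and $\sigma_g(t)$ takes only finitely many values as $g$ runs through $U$. An automorphism of $k[[t]]$ over $k$ is determined by the image of $t$. This contradicts Lemma \ref{lem:infinite} for the prime $I_{n-1}$.
\end{proof}

\section{Radical ideals and thick tensor ideals}

\begin{theorem}[Invariant ideals of $R$]\label{thm:radical}
The radical of a proper invariant ideal of $R$ is one of $I_0,\ldots,I_n$.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=1$ the only primes of $R=W(k)$ are $I_0$ and $I_1$. Let $n\geq2$. The minimal primes over an invariant ideal are invariant, and the $I_j$ form a chain. It is therefore enough to treat an invariant prime $P\neq I_n$.

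Lemma \ref{lem:reduction} and Proposition \ref{prop:curve} show that $P\subset I_{n-1}$. By Proposition \ref{prop:lower}, $PS=P'S$ for a proper invariant ideal $P'\subset R'$. By induction, $\sqrt{P'}=I_j'$ for some $j\leq n-1$. Then \eqref{eq:heights} gives
\[
\sqrt{PS}=\sqrt{I_jS}.
\]
Both $P$ and $I_j$ are primes contained in $I_{n-1}$, and $S$ is faithfully flat over $R_{I_{n-1}}$. Contracting to $R$ yields $P=I_j$.
\end{proof}

The passage to spectra is the following theorem of Barthel--Heard--Naumann \cite[Theorem 4.9 and Proposition 3.5]{BHN}, valid for all $p$ and $n$. If every proper $\Gstab_n$-stable radical ideal of $R_n$ is one of $I_0,\ldots,I_n$, then every thick tensor ideal of dualizable $K(n)$-local spectra is one of $\cD_0,\ldots,\cD_{n+1}$, and the Balmer spectrum has the points and closures listed in Theorem \ref{thm:main}(3).

\begin{proof}[Proof of Theorem \ref{thm:main}]
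The height ideals of $R_n$ are prime, and they are stable by (F2). The map $R_n\to R$ is faithfully flat and $\Sstab_n$-equivariant. If $I\subset R_n$ is a proper $U$-stable radical ideal, Theorem \ref{thm:radical} gives $\sqrt{IR}=I_jR$ for some $j$. Contraction gives $I=I_j$, which proves (2).

The $U$-stable primes of $A_n$ correspond to the $U$-stable primes of $R_n$ containing $p$, and $I_{j+1}/(p)=J_j$. This proves (1). Finally, (2) for $U=\Sstab_n$ verifies the hypothesis of the theorem just quoted, and (3) follows.
\end{proof}

\end{document}
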